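\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathbb K}
\newcommand{\X}{\widehat X}
\newcommand{\B}{\widetilde B}

\begin{document}

\title{Local factorization in upper cluster algebras beyond full rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Keller and Qin proved that local factorizations are unique in upper cluster algebras of full rank. We find the exact range of this theorem: in an upper cluster algebra of geometric type, local factorizations with respect to one seed are unique if and only if all seeds are coprime. This is also equivalent to the conclusion of the Starfish Theorem at one seed. To control the failure of these properties, we attach roots to the pairs of exchange binomials with a common factor.

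We apply the roots to factoriality, the Krull property and class groups. An upper cluster algebra is a Krull domain if and only if it has finitely many roots, and a reddening sequence displays all of them. We give upper cluster algebras which are not Krull domains, which settles an open problem. For skew-symmetric exchange matrices with irreducible exchange binomials, the roots define a Coxeter group, and we express the class group by a closed formula in this group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A cluster algebra, in the sense of Fomin and Zelevinsky \cite{FZ02}, is built from seeds related by mutations. In geometric type, a seed $t$ has a cluster $(A_{1;t},\dots,A_{n;t})$, an extended exchange matrix $\B_t$ and $n$ exchange binomials. The \emph{upper cluster algebra} $\U$ is the intersection of the Laurent polynomial rings $\LL(t)$ of all the clusters.

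A seed is \emph{coprime} if its exchange binomials are pairwise coprime, and $\U$ is \emph{totally coprime} if all its seeds are coprime. Berenstein, Fomin and Zelevinsky \cite{BFZ} showed that $\U$ is totally coprime when $\B_t$ has full rank, and that total coprimality implies the \emph{starfish equality}
\begin{equation}\label{starfish}
\U=\LL(t)\cap\LL(\mu_1t)\cap\dots\cap\LL(\mu_nt).
\end{equation}

Geiss, Leclerc and Schr\"oer \cite{GLS} began the study of factoriality, and Garcia Elsener, Lampe and Smertnig \cite{GELS} computed the class groups of acyclic cluster algebras. Cao, Keller and Qin \cite{CKQ} introduced the valuation pairing and the notion of a \emph{local factorization} with respect to $t$. This is a factorization $M=N\cdot L$ in $\U$, where $N$ is a cluster monomial in $t$ and no $A_{k;t}$ divides $L$. For $\U$ of full rank, they proved that local factorizations are unique, and that $\U$ is factorial exactly when the exchange binomials of one seed are irreducible \cite[Theorems 3.7 and 4.9]{CKQ}. Pompili \cite{Pom} computed the class group whenever \eqref{starfish} holds at some seed. Pompili and Smertnig \cite{PS} gave an algorithm for the class group of a Banff cluster algebra.

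Without such hypotheses much less is known. In particular, it has been an open problem whether every upper cluster algebra is a Krull domain, see \cite[Introduction]{Pom}.

\subsection{Main results}
We make no assumption on the rank of $\B_t$, and no acyclicity assumption.

\subsubsection*{Local factorization and the Starfish Theorem}
We prove that for any seed $t$ the following are equivalent (see Theorem \ref{thm:local}):
\begin{itemize}
\item local factorizations with respect to $t$ are unique;
\item the starfish equality holds at $t$;
\item $\U$ is totally coprime.
\end{itemize}
Thus total coprimality is the optimal hypothesis both for the theorem of Cao--Keller--Qin and for the Starfish Theorem. The new implications are those leading from a single seed to all seeds. They rest on a mutation invariant $\delta\in\mathbb N\cup\{\infty\}$, which we call the \emph{defect}.

\subsubsection*{Application to factoriality and the Krull property}
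Two exchange binomials of a seed with a common factor determine a grading of $\U$, which we call a \emph{root}. We prove that roots are sign-coherent in every seed in which they do not arise in this way (see Proposition \ref{prop:main}), and that \emph{$\U$ is a Krull domain if and only if it has finitely many roots} (see Theorem \ref{thm:krull}).

This gives finite tests (see Corollary \ref{cor:tests}). If there is a reddening sequence, then $\U$ is Krull, and both factoriality and the uniqueness of local factorizations can be read off the seeds in that sequence. Also, $\U$ is Krull whenever $\B_t$ has corank at most $1$. This bound is sharp: \emph{the upper cluster algebra of the oriented square with double arrows is not a Krull domain} (see Example \ref{ex:square}).

\subsubsection*{Application to class groups}
Suppose that the exchange matrix is skew-symmetric and that the exchange binomials of one seed are irreducible. In full rank, $\U$ is then factorial. In general, we show that the roots define a Coxeter group $W$ of automorphisms of $\U$, that $\U$ is Krull if and only if $W$ is finite, and that in this case
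\[
\operatorname{Cl}(\U)\cong\mathbb Z^{\delta},\qquad \delta=\sum_{\alpha\in\Delta}\bigl([W:W^{(\alpha)}]-1\bigr)
\]
(see Theorem \ref{thm:weyl}). Here $\Delta$ is the set of simple roots and the $W^{(\alpha)}$ are the maximal standard parabolic subgroups. For the sphere with four punctures, $W$ has type $D_4$ and the class group is $\mathbb Z^{44}$ (see Example \ref{ex:triangle}).

Our view of $\U$ through the divisors on the union of the cluster tori follows \cite{GHK,GELS,Pom}. Weyl groups generated by transpositions of vertices are known for $q$-Painlev\'e quivers \cite{BGM,MOT,Miz} and for cluster varieties attached to log Calabi--Yau surfaces \cite{Zho}. These examples suggested the construction of $W$.

Two things are not achieved here. We have no closed formula for $\delta$ outside the balanced case of Definition \ref{def:balanced}, and we give no algorithm that decides total coprimality for an arbitrary matrix.

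\subsection{Contents}
Section \ref{sec:prelim} fixes notation. In Section \ref{sec:defect} we define the defect and prove Theorem \ref{thm:local}. In Section \ref{sec:roots} we introduce roots, reflections and chambers. Section \ref{sec:krull} treats factoriality and the Krull property, and Section \ref{sec:class} treats class groups and examples. The appendix proves Proposition \ref{prop:main} by unfolding. The main statements depend on each other as follows.
\[
\begin{array}{ccccc}
\text{Lemma \ref{lem:support}}&\longrightarrow&\text{Proposition \ref{prop:chamber}}&\longrightarrow&\text{Proposition \ref{prop:main}}\\
\downarrow&&\downarrow&&\downarrow\\
\text{Theorem \ref{thm:local}}&&\text{Theorem \ref{thm:weyl}}&\longleftarrow&\text{Theorem \ref{thm:krull}}
\end{array}
\]

\subsection{Convention and assumption}
The ring $\K$ is a factorial domain of characteristic $0$. Upper cluster algebras are of geometric type, over $R=\K[Z_1^{\pm1},\dots,Z_m^{\pm1}]$, with skew-symmetrizable exchange matrices. We write $f\doteq g$ if $f/g\in R^\times$, and $[b]_+=\max(b,0)$.

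We assume that $\B_t$ has no zero column. This does not depend on $t$ and is automatic in full rank. When $\K$ is a field, it is the standing assumption of \cite{CKQ,GELS,Pom}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Seeds and partners}
Let $t$ be a seed in the ambient field $\F$, with $(n+m)\times n$ matrix $\B_t=(b_{ij})$ and principal part $B_t$. We omit the subscript $t$ when the seed is clear. Put $A_{n+i}=Z_i$ and $\X_k=\prod_{i=1}^{n+m}A_i^{b_{ik}}$. The mutation $\mu_k$ replaces $A_k$ by $A_k'$, and by \cite{FZ07} it satisfies
\begin{align}
b'_{ij}&=\begin{cases}-b_{ij},&k\in\{i,j\},\\ b_{ij}+b_{ik}[b_{kj}]_++[-b_{ik}]_+b_{kj},&\text{otherwise},\end{cases}\label{mutB}\\
A_kA_k'&=P_k\doteq(1+\X_k)\prod_{i\le n}A_i^{[-b_{ik}]_+},\label{mutA}\\
\X_k'&=\X_k^{-1},\qquad \X_j'=\X_j\X_k^{[b_{kj}]_+}(1+\X_k)^{-b_{kj}}\quad(j\ne k).\label{mutX}
\end{align}
Here $P_k$ is the $k$-th exchange binomial. We have $\LL(t)=R[A_{1;t}^{\pm1},\dots,A_{n;t}^{\pm1}]$ and $\U=\bigcap_t\LL(t)$. By the Laurent phenomenon \cite{FZ02}, all cluster variables lie in $\U$. Hence $\LL(t)$ is the localization of $\U$ at the cluster monomials in $t$.

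The greatest common divisor $d_k$ of the $k$-th column of $\B_t$ does not depend on $t$, by \eqref{mutB}. Write $\X_k=Y_k^{d_k}$, where $Y_k$ is a monomial with primitive exponent vector. The prime factors of $P_k$ in $\LL(t)$ are the elements $q(Y_k)$, where $q$ runs over the monic irreducible factors of $1+T^{d_k}$ in $\K[T]$. They are simple, and their number $\ell_k$ does not depend on $t$. Put $\ell=\ell_1+\dots+\ell_n$.

As in \cite{GELS}, two indices $i\ne j$ are \emph{partners} in $t$ if $P_i$ and $P_j$ have a common prime factor. Comparing Newton polytopes, we see that this happens exactly when $Y_i=Y_j^{\epsilon}$ for some $\epsilon=\pm1$ and the polynomials $1+T^{d_i}$ and $1+T^{d_j}$ have a common root. In this case $b_{ij}=b_{ji}=0$. If the exchange binomials are irreducible, then $i,j$ are partners if and only if $\X_i=\X_j^{\pm1}$.

\subsection{Twisted seed patterns}
The appendix needs a slightly more general setting. Let $\K$ be a field. In a geometric seed pattern, specialize some frozen variables to elements of $\K^\times$ and delete the corresponding rows. If all columns of the remaining matrix $\B$ are primitive, we call the result a \emph{twisted} pattern. Now $\X_k$ is a scalar multiple of $\prod_iA_i^{b_{ik}}$, and $P_k$ is prime. The rules \eqref{mutB}--\eqref{mutX} and the Laurent phenomenon survive the specialization, and $i,j$ are partners if and only if $\X_i=\X_j^{\pm1}$.

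Sections \ref{sec:gradings}, \ref{sec:divisors}, \ref{sec:reflections} and \ref{sec:chambers} and Definition \ref{def:root} apply to twisted patterns too, with the same proofs. Elsewhere, patterns are untwisted unless stated otherwise.

\subsection{Gradings}\label{sec:gradings}
Fix a skew-symmetrizer $S=\operatorname{diag}(s_1,\dots,s_n)$ with positive rational entries. If the $i$-th row of $B_t$ is zero, then $s_i$ is arbitrary and we choose $s_i=d_i$.

By a \emph{grading} we mean a vector $\gamma_t=(\gamma_1,\dots,\gamma_n)\in\mathbb Q^n$ with $\B_tS^{-1}\gamma_t=0$. We give $A_i$ the degree $\gamma_i$ and $R$ the degree $0$. Since $\gamma_t^{\rm T}B_t=0$, every $\X_k$ has degree $0$, so $A_k'$ is homogeneous.

\begin{lemma}
The degree vector $\gamma_{t'}$ of the cluster of $t'=\mu_kt$ satisfies $\B_{t'}S^{-1}\gamma_{t'}=0$.
\end{lemma}
\begin{proof}
Put $\kappa=S^{-1}\gamma_t$ and $\kappa'=S^{-1}\gamma_{t'}$. By \eqref{mutA}, we have $\kappa'_k=-\kappa_k+\sum_j[b_{kj}]_+\kappa_j$, and the other entries are unchanged. By \eqref{mutB}, the sum $\sum_jb'_{ij}\kappa'_j$ equals $-\sum_jb_{kj}\kappa_j$ for $i=k$, and $\sum_jb_{ij}\kappa_j+[-b_{ik}]_+\sum_jb_{kj}\kappa_j$ for $i\neq k$. Both vanish.
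\end{proof}

So the gradings form a vector space $G$ of dimension $n-\operatorname{rank}\B_t$ which does not depend on $t$. All cluster variables are homogeneous, and we write $\gamma(f)$ for the degree of a homogeneous $f\in\F$. Whether $\gamma_t$ is a primitive integer vector does not depend on $t$. Since $\B_t$ has no zero column, \emph{a non-zero grading is non-zero on at least two variables of each cluster}.

\subsection{Krull domains and Coxeter groups}
We use the following facts from \cite{Fos}. An intersection of discrete valuation rings of a field is a Krull domain if each non-zero element is a unit in almost all of them. If that field is its fraction field, then all its localizations at height-one primes occur in the family. In a Krull domain, a non-zero element lies in finitely many height-one primes. A domain is factorial if and only if it is Krull with trivial class group.

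\begin{theorem}[{\cite[Ch.~IV, \S1.7, Proposition 6]{Bou}}]\label{thm:bourbaki}
Let $W$ be a group generated by a set $\Sigma$ of involutions. Let $H_r\subseteq W$, for $r\in\Sigma$, be subsets such that $1\in H_r$ and $H_r\cap rH_r=\emptyset$. Suppose that $w\in H_r$ and $wr'\notin H_r$, with $r'\in\Sigma$, always imply $rw=wr'$. Then $(W,\Sigma)$ is a Coxeter system, and $H_r$ is the set of those $w$ for which $rw$ is longer than $w$.
\end{theorem}

\section{The defect of an upper cluster algebra}\label{sec:defect}

In this section we define the defect and characterize the local unique factorization property.

\subsection{Divisors and their supports}\label{sec:divisors}

\begin{definition}[Divisors]
Let $\D(t)$ be the set of $p$-adic valuations of $\F$, where $p$ runs over the prime elements of $\LL(t)$. The elements of $\D=\bigcup_t\D(t)$ are the \emph{divisors} of $\U$. The \emph{support} of $v\in\D$ at $t$ is the set $\{i\mid v(A_{i;t})>0\}$.
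\end{definition}

An element of $\F$ lies in $\U$ if and only if all divisors are non-negative on it. The valuation ring of a divisor is a localization of some $\LL(t)$, hence it is the localization of $\U$ at a height-one prime.

Let $J\subseteq\{1,\dots,n\}$ satisfy $b_{ij}^t=0$ for all $i,j\in J$. The mutations at the elements of $J$ commute, and applying all of them to $t$ gives a seed $t_J$. The ring $R_J=R[A_i^{\pm1}\mid i\notin J]$ contains $P_j$ for $j\in J$. A monomial in the $A_j$ and $A_j'$, $j\in J$, is \emph{standard} if it is divisible by no product $A_jA_j'$.

\begin{lemma}[Support Lemma]\label{lem:support}
Let $J$ be as above.
\begin{itemize}
\item[(i)] The ring $\U_J=\U[A_i^{-1}\mid i\notin J]$ is a free $R_J$-module on the standard monomials. It is generated over $R_J$ by the $A_j,A_j'$, $j\in J$, with defining relations $A_jA_j'=P_j$.
\item[(ii)] A divisor belongs to $\D(t)$ if and only if its support at $t$ is empty.
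\item[(iii)] Let $J\neq\emptyset$. The divisors with support $J$ at $t$ are the $p$-adic valuations $v_{p,J}$ of $\LL(t_J)$, where $p\in R_J$ is a common prime factor of the $P_j$, $j\in J$. We have $v_{p,J}(A_j)=1$ for $j\in J$.
\item[(iv)] Let $k\notin J$, and suppose that $b_{jk}$ is the same for all $j\in J$. Then $v_{p,J}(P_k)=0$ unless $p$ divides $P_k$ in $\LL(t)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Write $f\in\U_J$ as $\sum_{a\in\mathbb Z^J}f_a\prod_jA_j^{a_j}$ with $f_a\in R_J$. Fix $a$ and let $J'=\{j\mid a_j<0\}$. In the expansion of $f$ in $\LL(t_{J'})$, different exponents give different monomials. Hence $f_a\prod_{j\in J'}P_j^{a_j}\in R_J$, and the $a$-th term of $f$ is an $R_J$-multiple of a standard monomial. The standard monomials are linearly independent, and they span the ring given by the stated presentation. This proves (i).

(ii) If the support of $v$ is empty, then its valuation ring contains $\LL(t)$. It is a localization of $\U$, hence of $\LL(t)$, at a height-one prime. This prime of $\LL(t)$ is principal. The converse is clear.

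(iii) Let $v$ have support $J$. Its valuation ring is the localization of $\U_J$ at a height-one prime $\mathfrak p$. The prime $\mathfrak q=\mathfrak p\cap R_J$ contains $P_j$ for $j\in J$. By (i), the quotient of $\U_J$ by $\mathfrak q$ and the $A_j$, $j\in J$, is the polynomial ring $(R_J/\mathfrak q)[A_j'\mid j\in J]$. So these elements generate a non-zero prime ideal inside $\mathfrak p$, which must equal $\mathfrak p$. Therefore $v(A_j')=0$ for all $j\in J$, and $v\in\D(t_J)$ by (ii). The corresponding prime divides each $P_j=A_jA_j'$. Conversely, a common prime factor $p$ is a simple factor of each $P_j$, so $v_{p,J}(A_j)=1$ for $j\in J$.

(iv) If $b_{jk}\ne0$, exactly one of the two monomials of $P_k$ has positive valuation. If $b_{jk}=0$, then $P_k\in R_J$, and on $R_J$ the valuation is $p$-adic.
\end{proof}

\begin{proposition}\label{prop:defect}
The number $\delta\in\mathbb N\cup\{\infty\}$ of divisors whose support at $t$ has at least two elements does not depend on $t$. We have $|\D\setminus\D(t)|=\ell+\delta$.
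\end{proposition}
\begin{proof}
By Lemma \ref{lem:support}, exactly $\ell_k$ divisors have support $\{k\}$. This gives the formula. A divisor $v\in\D(t)$ lies outside $\D(\mu_kt)$ exactly when $v(P_k)>0$. So both $\D(t)\setminus\D(\mu_kt)$ and $\D(\mu_kt)\setminus\D(t)$ have $\ell_k$ elements, and $|\D\setminus\D(t)|$ is invariant under mutation.
\end{proof}

We call $\delta$ the \emph{defect} of $\U$. The next statement is the analogue of \cite[Theorem A]{GELS}.

\begin{proposition}\label{prop:class}
The ring $\U$ is a Krull domain if and only if $\delta<\infty$. In this case $\operatorname{Cl}(\U)$ is free abelian of rank $\ell-n+\delta$.
\end{proposition}
\begin{proof}
The divisors outside $\D(t)$ give distinct height-one primes containing $A_1\cdots A_n$. If $\U$ is Krull, there are finitely many of them.

Conversely, let $\delta<\infty$. Then almost all divisors vanish on a given element of $\F^\times$. So $\U$ is Krull, and its height-one primes correspond to the divisors. Since $\LL(t)$ is factorial, $\operatorname{Cl}(\U)$ is the quotient of $\mathbb Z^{\D\setminus\D(t)}$ by the principal divisors of $A_1,\dots,A_n$. These generate a direct summand of rank $n$, because $v_{p,\{k\}}(A_j)$ is $1$ for $j=k$ and $0$ otherwise.
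\end{proof}

\subsection{The local unique factorization property}

\begin{theorem}\label{thm:local}
Let $\U$ be an upper cluster algebra and $t$ a seed. The following statements are equivalent.
\begin{itemize}
\item[(i)] Each non-zero element of $\U$ has a unique local factorization with respect to $t$.
\item[(ii)] The starfish equality \eqref{starfish} holds at $t$.
\item[(iii)] $\U$ is totally coprime.
\item[(iv)] $\delta=0$.
\end{itemize}
In particular, if {\rm(i)} or {\rm(ii)} holds for one seed, then both hold for all seeds.
\end{theorem}
\begin{proof}
For $0\ne M\in\U$, let $Q(M)$ be the set of $a\in\mathbb N^n$ with $M/\prod_kA_k^{a_k}\in\U$. This set is closed downwards. It is finite, since $a_k\le v_{p,\{k\}}(M)$. The local factorizations of $M$ correspond to its maximal elements.

(iv)$\Rightarrow$(ii): By Lemma \ref{lem:support}, each divisor lies in $\D(t)$ or in some $\D(\mu_kt)$.

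(ii)$\Rightarrow$(i): This is the argument of \cite{CKQ}. We have $a\in Q(M)$ if and only if $M/A_k^{a_k}\in\LL(\mu_kt)$ for each $k$. So $Q(M)$ is a product of intervals.

(i)$\Rightarrow$(iv): Suppose that a divisor $v$ is positive on $A_i$ and $A_j$, with $i\ne j$. Let $v$ be the $p$-adic valuation of $\LL(t')$. Then $A_i/p$ and $A_j/p$ lie in $\LL(t')$. Hence there is a cluster monomial $N$ in $t'$ such that $NA_i/p$ and $NA_j/p$ lie in $\U$. For $M=NA_iA_j/p$ we get $e_i,e_j\in Q(M)$. But $e_i+e_j\notin Q(M)$, because $v(N/p)=-1$. So $Q(M)$ has at least two maximal elements.

(iv)$\Rightarrow$(iii): Partners $i,j$ in any seed give a divisor with support $\{i,j\}$ at that seed. Then $\delta>0$ by Proposition \ref{prop:defect}.

(iii)$\Rightarrow$(iv): Each divisor has empty support at some seed. So it suffices to show that a mutation $\mu_k$ preserves the property that the support has at most one element. This is clear if the support is contained in $\{k\}$. Otherwise the divisor is $v=v_{p,\{j\}}$ with $j\ne k$. Since $p$ does not divide $P_k$, Lemma \ref{lem:support}(iv) gives $v(A_k')=0$. So the support remains $\{j\}$.
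\end{proof}

\begin{corollary}\label{cor:ufd}
The ring $\U$ is factorial if and only if it is totally coprime and the exchange binomials of one seed are irreducible.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:class}, $\U$ is factorial if and only if $\delta=0$ and $\ell=n$.
\end{proof}

This corollary can also be assembled from \cite{BFZ,GLS,Pom}. The difficulty is to verify its hypothesis. For instance, the oriented triangle is coprime with irreducible binomials, but it is mutation equivalent to the path $A_3$, which is not coprime. The next two sections address this point.

\section{Roots and reflections}\label{sec:roots}

\subsection{Roots}

\begin{definition}[Roots]\label{def:root}
Let $i,j$ be partners in $t$. There is a sign $\epsilon$ with $\B_t(e_i/d_i-\epsilon e_j/d_j)=0$. The two primitive integral gradings proportional to $S(e_i/d_i-\epsilon e_j/d_j)$ at $t$ are the \emph{roots} of the pair. We write $\Phi(t)$ for the set of roots of all pairs of partners in $t$, and put $\Phi=\bigcup_t\Phi(t)$.
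\end{definition}

Thus $\U$ is totally coprime if and only if $\Phi=\emptyset$. Mutation at $j$ keeps $i,j$ partners, reverses $\epsilon$, and does not change the roots of the pair. So every root comes from a pair with $\epsilon=1$.

\begin{proposition}\label{prop:main}
Let $\U$ be an upper cluster algebra.
\begin{itemize}
\item[(i)] If a root $\alpha$ takes both a positive and a negative value on the cluster of a seed $t$, then $\alpha\in\Phi(t)$.
\item[(ii)] If $\Phi$ is finite, then $\delta<\infty$.
\end{itemize}
\end{proposition}

The proof is given in the appendix. It reduces to the following case, which we study in the rest of this section.

\subsection{Reflections}\label{sec:reflections}

\begin{definition}[Balanced pattern]\label{def:balanced}
A seed pattern, possibly twisted, is \emph{balanced} if its exchange binomials are irreducible and $s_i=s_j$ whenever $i,j$ are partners in some seed. Two indices $i\ne j$ are \emph{twins} in $t$ if $\X_{i;t}=\X_{j;t}$.
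\end{definition}

A skew-symmetric pattern with irreducible exchange binomials is balanced, as we see by taking $s_i=1$ for the non-zero rows of $B_t$.

\emph{In the rest of this section the pattern is balanced.} Twins $i,j$ then have equal columns in $\B_t$ and equal rows in $B_t$, and their roots are $\pm(e_i-e_j)$. Every root comes from a pair of twins. We identify two seeds if their triples $(B_t,A_t,\X_t)$ agree up to relabeling and up to multiplying cluster variables by units of $R$. By \eqref{mutB}--\eqref{mutX}, this is compatible with mutation.

Let $i,j$ be twins in $t$. Put $\alpha_t=e_i-e_j$ and $z_\alpha=A_j/A_i$. Let $r_\alpha$ be the $R$-algebra automorphism of $\F$ which interchanges $A_i$ and $A_j$ and fixes the other variables of $t$. For homogeneous $f$ we have
\begin{equation}\label{reflection}
r_\alpha(f)=z_\alpha^{\alpha(f)}f,\qquad \alpha(z_\alpha)=-2.
\end{equation}
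In particular $r_\alpha$ fixes all the $\X_k$. So it fixes the seed $t$, and therefore it permutes the seeds and preserves $\U$. It also permutes the divisors and the roots. On $G$ it acts by the reflection $\gamma\mapsto\gamma+\gamma(z_\alpha)\alpha$. In the untwisted case it permutes the cluster variables themselves, because $\B_t$ is invariant under the transposition of $i$ and $j$.

\begin{lemma}[Sign coherence]\label{lem:sign}
Let $t'$ be a seed with $\alpha(A_{k;t'})>0>\alpha(A_{l;t'})$. Then $k,l$ are twins in $t'$, we have $\alpha_{t'}=e_k-e_l$, and $z_\alpha\doteq A_{l;t'}/A_{k;t'}$. In the untwisted case, $z_\alpha=A_{l;t'}/A_{k;t'}$.
\end{lemma}
\begin{proof}
We work in $t'$. An element of $\U$ which divides a cluster monomial $N$ is a unit of $\LL(t')$, so it is a Laurent monomial up to $R^\times$. The divisors with one-element support show that its exponents lie between $0$ and those of $N$. In particular, cluster variables are irreducible (compare \cite{GLS,Pom}).

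The monomial $N=A_k^{-\alpha(A_l)}A_l^{\alpha(A_k)}$ has degree $0$, so it is fixed by $r_\alpha$. Hence the irreducible element $r_\alpha(A_k)$ divides $N$. By \eqref{reflection} it has degree $-\alpha(A_k)<0$. Therefore $r_\alpha(A_k)\doteq A_l$, that is,
\[
z_\alpha^{\alpha(A_k)}\doteq A_l/A_k .
\]
Let $v$ be the divisor with support $\{l\}$. Applying $v$ gives $\alpha(A_k)=1$. So $\alpha(A_l)=-1$ and $z_\alpha\doteq A_l/A_k$. The last relation determines the pair $(k,l)$. Hence no other variable of $t'$ has non-zero degree, and $\alpha_{t'}=e_k-e_l$.

Since $\alpha$ is a grading, the columns $k$ and $l$ of $\B_{t'}$ are positive multiples of each other. So $b_{lk}=0$, and $P_k$ has degree $0$. Thus $P_k/A_l\doteq r_\alpha(A_k')$ lies in $\U$, and $v(P_k)>0$. By Lemma \ref{lem:support}(iv), $k$ and $l$ are partners. As their columns are positively proportional, they are twins.

In the untwisted case, $r_\alpha(A_k)$ is a cluster variable associate to $A_l$. Associate cluster variables are equal \cite[Lemma 4.22]{CKQ}, so $r_\alpha(A_k)=A_l$.
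\end{proof}

In the untwisted case, $z_\alpha$ and $r_\alpha$ therefore depend only on the root $\alpha$. In the twisted case we fix one choice for each root. In both cases, whenever $\alpha$ is a root of twins $k,l$ in a seed $t'$, the map $r_\alpha$ fixes $t'$ and interchanges $A_{k;t'}$ and $A_{l;t'}$ up to units.

\subsection{Chambers}\label{sec:chambers}
The \emph{twin classes} of $t$ are the fibres of the map $i\mapsto\X_{i;t}$. Let $I$ be the class of $k$, and let $I^-=\{j\mid\X_j=\X_k^{-1}\}$, which may be empty. By \eqref{mutX}, the mutation $\mu_k$ replaces $I$ and $I^-$ by $I\setminus\{k\}$ and $I^-\cup\{k\}$, and leaves the other classes unchanged.

\begin{definition}[Ordered seeds]
An \emph{ordered seed} $\sigma$ is a seed $t$ with a total order on each twin class. Ordered seeds are the vertices of a graph with two kinds of edges.
\begin{itemize}
\item A \emph{mutation edge} mutates at an index $k$ which is least in its class. It makes $k$ least in its new class, and keeps all other order relations.
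\item A \emph{wall edge} keeps the seed and transposes two consecutive twins. The roots of this pair are the roots of the edge.
\end{itemize}
\end{definition}

This graph is connected, and the reflections act on it by automorphisms. Each root $\alpha$ has a \emph{sign} on $\sigma$. If $\alpha_t\ge0$, the sign is positive, and if $\alpha_t\le0$, it is negative. Otherwise $\alpha_t=e_k-e_l$ for twins $k,l$, by Lemma \ref{lem:sign}. Then the sign is positive if $k>l$ in the order of $\sigma$, and negative if $k<l$.

Let $\D(\sigma)$ be the set of divisors whose support at $t$ is empty or an initial segment of a twin class. By Lemma \ref{lem:support}, $\D(\sigma)\setminus\D(t)$ has exactly $n$ elements. Since $\ell=n$, we get
\begin{equation}\label{count}
\delta=|\D\setminus\D(\sigma)|.
\end{equation}

\begin{lemma}\label{lem:edges}
{\rm(i)} A wall edge with roots $\pm\alpha$ changes the signs of $\pm\alpha$ and of no other root. The reflection $r_\alpha$ interchanges its endpoints.

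{\rm(ii)} A mutation edge changes no sign, and it does not change $\D(\sigma)$.
\end{lemma}
\begin{proof}
Part (i) follows from the definitions and Lemma \ref{lem:sign}. For (ii), let the edge mutate $\sigma$ into $\sigma'$ at $k$.

Suppose that $\alpha$ is positive on $\sigma$ and negative on $\sigma'$. Then $\alpha(A_h)>0$ for some $h\ne k$. Indeed, either $\alpha_t\geq0$, and $\alpha_t$ has at least two non-zero entries, or $\alpha_t=e_h-e_l$ with $h>l$, and then $h$ is not least in its class. In the same way, $\sigma'$ gives $l\ne k$ with $\alpha(A_l)<0$. By Lemma \ref{lem:sign}, $\alpha$ is $e_h-e_l$ in both seeds. The edge does not change the relative order of $h$ and $l$, a contradiction.

By symmetry it remains to show $\D(\sigma)\subseteq\D(\sigma')$. Let $v\in\D(\sigma)$ have support $J$, and let $J'$ be its support after the mutation. Then $J$ and $J'$ agree away from $k$, and $v(A_k')=v(P_k)-v(A_k)$. If $J=\emptyset$, then $J'\subseteq\{k\}$. If $J\neq\emptyset$, there are three cases.
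\begin{itemize}
\item If $J\subseteq I$, then $k\in J$ and $v(P_k)=v(A_k)=1$. So $J'=J\setminus\{k\}$.
\item If $J\subseteq I^-$, then $v(P_k)=1$. So $J'=J\cup\{k\}$.
\item Otherwise $v(P_k)=0$ by Lemma \ref{lem:support}(iv). So $J'=J$.
\end{itemize}
In each case $J'$ is empty or an initial segment for $\sigma'$.
\end{proof}

\begin{proposition}\label{prop:chamber}
If every root has the same sign on $\sigma$ as on $\sigma'$, then $\sigma$ and $\sigma'$ are joined by a path of mutation edges. In particular, $\D(\sigma)=\D(\sigma')$.
\end{proposition}
\begin{proof}
We use the classical folding argument for reflection groups. Choose a path with as few wall edges as possible. If it has a wall edge, with roots $\pm\alpha$, then by Lemma \ref{lem:edges} it has a second one with the same roots. Delete these two edges and apply $r_\alpha$ to the part of the path between them. This gives a path from $\sigma$ to $\sigma'$ with fewer wall edges, a contradiction.
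\end{proof}

A \emph{chamber} is a class $\C$ of ordered seeds with the same signs. We write $\D(\C)$ for the common value of $\D(\sigma)$, $\sigma\in\C$.

\section{Application to factoriality and the Krull property}\label{sec:krull}

In this section $\U$ is again arbitrary. A set of seeds is \emph{connected} if any two of its members are joined by mutations within the set.

\begin{proposition}\label{prop:connected}
Let $T$ be a connected set of seeds. If a root $\alpha$ takes both a positive and a negative value on the cluster variables of the seeds in $T$, then $\alpha\in\Phi(t)$ for some $t\in T$.
\end{proposition}
\begin{proof}
Otherwise, Proposition \ref{prop:main}(i) shows that $\alpha_t\ge0$ or $\alpha_t\le0$ for each $t\in T$. Both cases occur, so they occur at two adjacent seeds. Then $\alpha$ vanishes on their $n-1$ common variables. This is impossible for a non-zero grading.
\end{proof}

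\begin{theorem}\label{thm:krull}
For an upper cluster algebra $\U$, the following statements are equivalent.
\begin{itemize}
\item[(i)] $\U$ is a Krull domain.
\item[(ii)] $\U$ is the intersection of finitely many of the rings $\LL(t)$.
\item[(iii)] $\Phi$ is finite.
\end{itemize}
\end{theorem}
\begin{proof}
A finite intersection of the $\LL(t)$ is Krull, so (ii) implies (i). By Propositions \ref{prop:main}(ii) and \ref{prop:class}, (iii) implies (i).

Assume (i). Then $\delta<\infty$, so there is a finite connected set $T$ of seeds with $\D=\bigcup_{t\in T}\D(t)$. This gives (ii). For (iii), it suffices by Proposition \ref{prop:connected} to show that each root $\alpha$ takes both signs on the cluster variables of $T$.

Choose a seed with partners $i,j$ such that $\alpha(A_i)>0>\alpha(A_j)$ and $\alpha$ vanishes on the other variables. Let $p$ be a common prime factor of $P_i$ and $P_j$. The divisor $v=v_{p,\{j\}}$ is positive on $A_j$ and on $A_i'$. Among $A_i,A_j,A_i',A_j'$, these are the two elements of negative degree. By Lemma \ref{lem:support}(i) for $J=\{i,j\}$, the divisor $v$ is therefore positive on every homogeneous element of $\U$ of negative degree. Choose $t'\in T$ with $v\in\D(t')$. Then $\alpha_{t'}\ge0$. In the same way, $v_{p,\{i\}}$ gives $t''\in T$ with $\alpha_{t''}\le0$. Both vectors are non-zero, which completes the proof.
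\end{proof}

A sequence of adjacent seeds $t_0,\dots,t_N$ is \emph{reddening} if the $g$-vectors of $t_N$ with respect to $t_0$ are $-e_1,\dots,-e_n$ in some order. For example, all Banff quivers have such a sequence \cite{BM}.

\begin{corollary}\label{cor:tests}
Let $\U$ be an upper cluster algebra.
\begin{itemize}
\item[(i)] If $\operatorname{rank}\B_t\ge n-1$, then $\U$ is a Krull domain.
\item[(ii)] Suppose that a seed $t$ is coprime and that $\ker\B_t$ contains no non-zero vector with non-negative entries. Then local factorizations are unique with respect to every seed.
\item[(iii)] Let $t_0,\dots,t_N$ be a reddening sequence. Then $\Phi=\Phi(t_0)\cup\dots\cup\Phi(t_N)$, and $\U$ is a Krull domain. Local factorizations are unique if and only if $t_0,\dots,t_N$ are coprime. The ring $\U$ is factorial if and only if, in addition, the exchange binomials of $t_0$ are irreducible.
\end{itemize}
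\end{corollary}
\begin{proof}
(i) We have $\dim G\le1$, so there are at most two roots.

(ii) Every non-zero grading takes both signs on the cluster of $t$. So $\Phi=\Phi(t)=\emptyset$ by Proposition \ref{prop:main}(i), and Theorem \ref{thm:local} applies.

(iii) By the separation formula \cite[Corollary 6.3]{FZ07}, a cluster variable with $g$-vector $g$ is, up to $R^\times$, the product of $\prod_iA_{i;t_0}^{g_i}$ and a polynomial in the $\X_{i;t_0}$. So for any grading $\gamma$, the vector $\gamma_{t_N}$ is a permutation of $-\gamma_{t_0}$. Proposition \ref{prop:connected} now gives the description of $\Phi$. The rest follows from Theorems \ref{thm:krull} and \ref{thm:local} and Corollary \ref{cor:ufd}.
\end{proof}

\section{Application to class groups}\label{sec:class}

\subsection{The Weyl group and the class group}
Let $\U$ be balanced and untwisted. Its \emph{Weyl group} $W$ is the group of automorphisms generated by the $r_\alpha$, $\alpha\in\Phi$. Fix a chamber $\C$. A root is \emph{simple} if it is positive on $\C$ and belongs to a wall edge with an endpoint in $\C$. Let $\Delta$ be the set of simple roots. For $\alpha\in\Delta$, let $W^{(\alpha)}$ be the subgroup generated by the $r_\beta$ with $\beta\in\Delta\setminus\{\alpha\}$. The group $W$ acts on divisors by $wv=v\circ w^{-1}$, so that $\D(w\C)=w\D(\C)$.

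Let $\D^\circ$ be the set of divisors which, for some seed $t$, are the valuation of $\LL(t)$ given by an exchange binomial of $t$. This set is $W$-stable. It contains every divisor $v$ with non-empty support at some seed, since then $v\in\D(t)\setminus\D(\mu_kt)$ for some $t$ and $k$.

\begin{lemma}\label{lem:weights}
Let $\alpha$ be a root.
\begin{itemize}
\item[(i)] If $\alpha$ is positive on a chamber $\C'$ and $v\in\D(\C')$, then $v(z_\alpha)\ge0$.
\item[(ii)] For $v\in\D^\circ$, we have $r_\alpha v=v$ if and only if $v(z_\alpha)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Start at an ordered seed in $\C'$, and mutate at the elements of the support of $v$ in increasing order. These are mutation edges, and they lead to a seed $t$ with $v\in\D(t)$. Some variable $A_h$ of $t$ has $\alpha(A_h)>0$. Since $r_\alpha(A_h)\in\U$, formula \eqref{reflection} gives $0\le\alpha(A_h)v(z_\alpha)$.

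(ii) If $r_\alpha v=v$, then $v(z_\alpha)=0$ because $r_\alpha$ inverts $z_\alpha$. Conversely, let $v(z_\alpha)=0$, and let $v\in\D(t)$ be given by $P_{k;t}$. By \eqref{reflection}, the divisor $r_\alpha v$ agrees with $v$ on the $A_{i;t}$ and on $P_{k;t}$. So it lies in $\D(t)$ and equals $v$.
\end{proof}

\begin{theorem}\label{thm:weyl}
Let $\U$ be a balanced upper cluster algebra, for example a skew-symmetric one with irreducible exchange binomials.
\begin{itemize}
\item[(i)] The pair $(W,\{r_\alpha\mid\alpha\in\Delta\})$ is a Coxeter system. The group $W$ acts simply transitively on the chambers and faithfully on $G$.
\item[(ii)] We have $\delta=\sum_{\alpha\in\Delta}([W:W^{(\alpha)}]-1)$.
\item[(iii)] $\U$ is a Krull domain if and only if $W$ is finite. In this case $\operatorname{Cl}(\U)\cong\mathbb Z^\delta$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) A wall edge leaving $w\C$ leads to $wr_\beta\C$ for some $\beta\in\Delta$, and its reflection is $wr_\beta w^{-1}$. The graph of ordered seeds is connected. So the subgroup generated by the simple reflections is transitive on chambers and contains every reflection. Hence it is $W$.

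For $\alpha\in\Delta$, let $H_\alpha$ be the set of $w$ such that $\alpha$ is positive on $w\C$. It contains $1$. It is disjoint from $r_\alpha H_\alpha$, since $r_\alpha$ sends $\alpha$ to $-\alpha$. If $w\in H_\alpha$ and $wr_\beta\notin H_\alpha$, then $\alpha$ is a root of a wall edge between $w\C$ and $wr_\beta\C$, so $r_\alpha=wr_\beta w^{-1}$. By Theorem \ref{thm:bourbaki} we have a Coxeter system, and $\alpha$ is negative on $w\C$ exactly when $r_\alpha w$ is shorter than $w$. So only $w=1$ fixes $\C$. An element which acts trivially on $G$ preserves all signs, so it is $1$.

(ii) Let $\alpha\in\Delta$. Choose $\sigma\in\C$ with consecutive twins $j<i$ such that $z_\alpha=A_j/A_i$. Exactly one divisor $v_\alpha\in\D(\sigma)=\D(\C)$ is non-zero on $z_\alpha$. Its support is the initial segment ending at $j$, and $v_\alpha(z_\alpha)=1$.

We claim that $v_\alpha\ne v_\beta$ for distinct simple roots $\alpha,\beta$. Otherwise all divisors in $\D(\sigma)$ vanish on $z_\alpha/z_\beta$. Then this element is a unit of $\LL(t)$, where $t$ is the seed of $\sigma$, and the $n$ divisors in $\D(\sigma)\setminus\D(t)$ show that all its exponents are zero. So $z_\alpha\doteq z_\beta$, and the divisor $r_\alpha v_\alpha\in\D(r_\alpha\C)$ takes the value $-1$ on $z_\beta$. But $\beta$ is positive on $r_\alpha\C$. This contradicts Lemma \ref{lem:weights}(i) and proves the claim. By Lemma \ref{lem:weights}(ii), the simple reflections fixing $v_\alpha$ are the $r_\beta$ with $\beta\neq\alpha$, and every other element of $\D(\C)\cap\D^\circ$ is fixed by $W$.

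Next, suppose that $v$ and $wv$ both lie in $\D(\C)\cap\D^\circ$. We show by induction on the length of $w$ that $w$ is a product of simple reflections fixing $v$. If $w\neq1$, choose $\alpha\in\Delta$ with $r_\alpha w$ shorter than $w$. Then $\alpha$ has opposite signs on $\C$ and $w\C$, while $wv\in\D(\C)\cap\D(w\C)$. By Lemma \ref{lem:weights}, $r_\alpha$ fixes $wv$. The induction hypothesis applies to $r_\alpha w$. It gives $wv=r_\alpha wv=v$, and the assertion follows.

So the stabilizer of $v_\alpha$ is $W^{(\alpha)}$, and the orbit $Wv_\alpha$ meets $\D(\C)$ only in $v_\alpha$. Finally, $\D=W\D(\C)$, and $\D\setminus\D(\C)\subseteq\D^\circ$. Hence $\D\setminus\D(\C)$ is the disjoint union of the sets $Wv_\alpha\setminus\{v_\alpha\}$. Now use \eqref{count}.

(iii) If $\Phi$ is finite, there are finitely many chambers, so $W$ is finite. If $W$ is finite, so is $\Phi$, because $r_\alpha$ determines $\pm\alpha$. Apply Theorem \ref{thm:krull} and Proposition \ref{prop:class}, with $\ell=n$.
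\end{proof}

For the symmetric group on $k$ letters, the sum in (ii) is $2^k-1-k$. This is the contribution of a partner set of size $k$ to the acyclic formula \cite[Theorem B]{GELS} in the primitive case.

\subsection{Examples}

\begin{example}[An upper cluster algebra which is not Krull]\label{ex:square}
Take any $\K$, no frozen variables, and the matrix of corank $2$
\[
B=\begin{pmatrix}0&2&0&-2\\-2&0&2&0\\0&-2&0&2\\2&0&-2&0\end{pmatrix}.
\]
Both $\mu_1\mu_3$ and $\mu_2\mu_4$ send $B$ to $-B$. Applying them alternately, we get clusters $\{x_q,y_q,x_{q+1},y_{q+1}\}$, $q\in\mathbb Z$, with
\[
x_{q-1}x_{q+1}=y_{q-1}y_{q+1}=x_q^2+y_q^2 .
\]
In particular, $y_{q+1}/x_{q+1}=x_{q-1}/y_{q-1}$. Let $v_q$ be a divisor of the $q$-th cluster given by a prime factor of $x_{q+1}^2+y_{q+1}^2$. Then
\[
v_q(x_{j-1})-2v_q(x_j)+v_q(x_{j+1})=v_q\bigl(1+y_j^2/x_j^2\bigr)=\begin{cases}1,&j-q\text{ odd},\\0,&j-q\text{ even}.\end{cases}
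\]
Since $v_q(x_q)=v_q(x_{q+1})=0$, we get $v_q(x_0)=\lfloor q^2/4\rfloor$. So $x_0$ lies in infinitely many height-one primes, and $\U$ is not a Krull domain. This argument uses only Section \ref{sec:divisors}.
\end{example}

\begin{example}\label{ex:triangle}
Let $n_1,n_2,n_3\ge2$. Consider the quiver with three blocks of vertices $x_1,\dots,x_{n_1}$, $y_1,\dots,y_{n_2}$ and $u_1,\dots,u_{n_3}$, and with single arrows $x_i\to y_j$, $y_j\to u_k$ and $u_k\to x_i$ for all $i,j,k$. There are no frozen vertices. Its columns are primitive, so it is balanced. A grading $\gamma$ gives the three blocks the same total degree $h$, so $\dim G=n-2$.

Order each block of the initial seed $t_0$ by its indices, and let $\C$ be the resulting chamber. The $n-3$ roots $e_{x_{i+1}}-e_{x_i}$, $e_{y_{j+1}}-e_{y_j}$, $e_{u_{k+1}}-e_{u_k}$ are simple. Put $t_1=\mu_{x_1}t_0$ and $t_2=\mu_{y_1}t_1$. Both steps are mutation edges. In $t_1$, all the $y_j$ and $u_k$ have the exchange binomial $x_1'+x_2\cdots x_{n_1}$. In $t_2$, the variables $y_1'$ and $u_1$ are consecutive twins. They give one more simple root $\beta$, with
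\[
\beta_{t_0}=e_{x_1}+e_{y_1}+e_{u_1},\qquad \gamma(z_\beta)=h-\gamma(x_1)-\gamma(y_1)-\gamma(u_1).
\]
These $n-2$ roots form a basis of $G$. On this basis, the numbers $-\alpha'(z_\alpha)$ form the Cartan matrix of the tree $T_{n_1,n_2,n_3}$, which has centre $\beta$ and three legs with $n_i-1$ further vertices. So the corresponding reflections generate the Weyl group $W_0$ of this tree.

If $1/n_1+1/n_2+1/n_3\le1$, then $W_0$ is infinite and $\U$ is not Krull. For instance, this happens for $(3,3,3)$.

Otherwise $W_0$ is finite, and we claim that $W=W_0$. The set $T=W_0\{t_0,t_1,t_2\}$ is connected, since each generator of $W_0$ fixes $t_0$ or $t_2$. The group $W_0$ has no non-zero invariants in $G$, so the degrees in a $W_0$-orbit of cluster variables add up to $0$. Hence every root takes both signs on the cluster variables of $T$. By Proposition \ref{prop:connected}, every root is $W_0$-conjugate to a root of $t_0$, $t_1$ or $t_2$. Written at $t_0$, the latter roots are differences within a block or have the form $\pm(e_{x_1}+e_{y_j}+e_{u_k})$. Their reflections lie in $W_0$, which proves the claim. So $\Delta$ consists of the $n-2$ roots above, and Theorem \ref{thm:weyl} gives:
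\[
\begin{array}{c|cccc}
(n_1,n_2,n_3)&(2,2,2)&(2,3,3)&(2,3,4)&(2,3,5)\\\hline
W&D_4&E_6&E_7&E_8\\
\operatorname{rank}\operatorname{Cl}(\U)&44&1272&17635&881752
\end{array}
\]
The quiver for $(2,2,2)$ is that of the tetrahedral triangulation of the sphere with four punctures.
\end{example}

\appendix
\section{The proof of Proposition \ref{prop:main}}

We unfold an arbitrary pattern to a balanced twisted one. Unfolding is a standard device, see for example \cite{FST}. Here we also split each exchange binomial into linear factors.

\subsection*{The unfolded pattern}
Let $\overline\K$ be an algebraic closure of the fraction field of $\K$, and fix an initial seed $t_0$. For $i\le n$, let $w_i$ be the greatest common divisor of the numbers $b_{ij}/d_j$, $1\le j\le n$. If they are all zero, put $w_i=1$. Write
\[
1+T^{d_i}=\prod_{c\in C_i}(1+cT),\qquad C_i\subset\overline\K .
\]
The set $C_i$ is closed under inversion, and the product of its elements is $1$. Let $\Omega_i$ be a set of $d_iw_i$ indices, with a map $\omega\mapsto c_\omega\in C_i$ that takes each value $w_i$ times. For a frozen index $i$, put $\Omega_i=\{i\}$ and $w_i=1$.

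Define a twisted seed $t_0^\sharp$ over $\overline\K$, with ambient field $\F^\sharp$, by
\begin{equation}\label{unfold}
b^\sharp_{\omega\eta}=\frac{b_{ij}}{w_id_j}\qquad(\omega\in\Omega_i,\ \eta\in\Omega_j)
\end{equation}
and $\X_\eta=c_\eta\prod_\omega A_\omega^{b^\sharp_{\omega\eta}}$. A skew-symmetrizer is given by $s^\sharp_\omega=s_iw_i/d_i$ for $\omega\in\Omega_i$.

The columns of this matrix are primitive, and the rows of its principal part are primitive or zero. By \eqref{mutB}, the same holds in every seed. If $\omega,\eta$ are partners, their columns agree up to sign. So $s^\sharp_\omega$ times the row $\omega$ equals, up to sign, $s^\sharp_\eta$ times the row $\eta$. If these rows are primitive, then $s^\sharp_\omega=s^\sharp_\eta$. If they are zero, both numbers are $1$. Hence the unfolded pattern is balanced.

Embed $\F$ in a finite extension $\mathcal E$ of $\F^\sharp$ by sending $A_{i;t_0}$ to a $w_i$-th root of $\prod_{\omega\in\Omega_i}A_{\omega;t_0^\sharp}$. Define $(\mu_kt)^\sharp$ by mutating $t^\sharp$ once at each element of $\Omega_k$.

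\begin{lemma}\label{lem:unfold}
For every seed $t$, the matrices of $t$ and $t^\sharp$ are related by \eqref{unfold}. Moreover,
\[
\X_{\omega;t^\sharp}=c_\omega^{\pm1}Y_{i;t}\quad(\omega\in\Omega_i),\qquad A_{i;t}^{w_i}\doteq\prod_{\omega\in\Omega_i}A_{\omega;t^\sharp}.
\]
Here the sign depends only on $i$ and $t$, and $\doteq$ allows factors from $\overline\K^\times$.
\end{lemma}
\begin{proof}
This holds at $t_0$. Assume it at $t$, and mutate at $k$. The entries of the unfolded matrix within $\Omega_k$ vanish, so the $d_kw_k$ mutations commute. For $i,j\neq k$, each of them adds $(b'_{ij}-b_{ij})/(w_id_kw_kd_j)$ to $b^\sharp_{\omega\eta}$. This gives \eqref{unfold}. Next,
\[
\prod_{\omega\in\Omega_k}\X_\omega=\X_k^{w_k},\qquad\prod_{\omega\in\Omega_k}(1+\X_\omega)=(1+\X_k)^{w_k}.
\]
By \eqref{mutX}, for $\eta\in\Omega_j$ with $j\ne k$, the element $\X_\eta$ is therefore multiplied by
\[
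\X_k^{[b_{kj}]_+/d_j}(1+\X_k)^{-b_{kj}/d_j}=Y_j'/Y_j.
\]
For $\eta\in\Omega_k$ it is inverted, and so is $Y_k$. Finally, the product of the relations \eqref{mutA} over $\Omega_k$ is, up to a unit, the $w_k$-th power of the relation \eqref{mutA} for $k$.
\end{proof}

A grading $\gamma$ of the unfolded pattern restricts to a grading $\bar\gamma$ of $\U$, with
\[
\bar\gamma(A_{i;t})=\frac1{w_i}\sum_{\omega\in\Omega_i}\gamma(A_{\omega;t^\sharp})\quad\text{for all }t.
\]
By Lemma \ref{lem:unfold}, two indices $i\ne j$ are partners in $t$ if and only if some $\omega\in\Omega_i$ and $\eta\in\Omega_j$ are partners in $t^\sharp$. In this case the root $e_\omega-\epsilon e_\eta$ restricts to $e_i/w_i-\epsilon e_j/w_j$. Since $s^\sharp_\omega=s^\sharp_\eta$, this is a root of the pair $i,j$ multiplied by a non-zero factor of absolute value at most $1$. The roots of partners inside a single $\Omega_i$ restrict to $0$.

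\begin{proof}[Proof of Proposition \ref{prop:main}]
(i) The root $\alpha$ is a positive multiple of the restriction of a root $\beta$ of the unfolded pattern. Suppose that $\alpha(A_{k;t})>0>\alpha(A_{l;t})$. At $t^\sharp$, the root $\beta$ is then positive on some element of $\Omega_k$ and negative on some element of $\Omega_l$. By Lemma \ref{lem:sign}, these two elements are twins with root $\beta$. So $k,l$ are partners in $t$ with root $\alpha$.

(ii) Assume that $\Phi$ is finite. We proceed in three steps.

\emph{Step 1: the set $\Psi=\bigcup_t\Phi(t^\sharp)$ is finite.} Let $\beta\in\Psi$ and $\omega,\omega'\in\Omega_i$. The binomials $P_\omega$ and $P_{\omega'}$ of any $t^\sharp$ have the same degree. So $|\beta(A_{\omega;t^\sharp})-\beta(A_{\omega';t^\sharp})|$ does not depend on $t$. It is at most $2$, as we see at a seed where $\beta$ is the root of a pair. The sums of the entries of $\beta_{t_0^\sharp}$ over the sets $\Omega_i$ are bounded, because $\Phi$ is finite. Hence the integer vector $\beta_{t_0^\sharp}$ is bounded.

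\emph{Step 2: the set $\Xi=\bigcup_t\D(t^\sharp)\setminus\D(t_0^\sharp)$ is finite.} Let $\beta$ be a root of the unfolded pattern outside $\Psi$. By Lemma \ref{lem:sign}, for each $t$ we have $\beta_{t^\sharp}\ge0$ or $\beta_{t^\sharp}\le0$. Suppose that the signs at $t^\sharp$ and $(\mu_kt)^\sharp$ are opposite. Then $\beta_{t^\sharp}$ is supported on $\Omega_k$, with entries of one sign. This is impossible for a non-zero grading, since the columns indexed by $\Omega_k$ are equal and non-zero. So $\beta$ has the same sign on all orderings of all the seeds $t^\sharp$.

By Step 1, these ordered seeds lie in finitely many chambers. By Proposition \ref{prop:chamber}, the sets $\D(t^\sharp)$ are covered by finitely many sets $\D(\sigma)$. Each of these has only finitely many elements outside $\D(t_0^\sharp)$.

\emph{Step 3: the set $\D\setminus\D(t_0)$ is finite.} Let $v$ belong to this set. Then $v\in\D(t)\setminus\D(\mu_kt)$ for some $t$ and $k$, so $v$ is given by a prime factor $p=q(Y_{k;t})$ of $P_{k;t}$. Choose $\omega\in\Omega_k$ such that $1+\X_{\omega;t^\sharp}$ divides $p$ in $\overline\K[Y_{k;t}]$. Let $v^\sharp\in\D(t^\sharp)$ be the corresponding divisor, and let $u$ be an extension of $v^\sharp$ to $\mathcal E$.

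The valuation $u$ vanishes on $\overline\K^\times$, on the $Z_i$ and on the $A_{i;t}$, and $u(p)>0$. So its centre on $\LL(t)$ is a prime $\mathfrak p$ which contains $p$ and meets $\K$ only in $0$. By Lemma \ref{lem:unfold}, the $Z_i$ and the $A_{i;t}^{w_i}$ are, up to scalars, $n+m$ multiplicatively independent monomials in $\LL(t^\sharp)$. Modulo the single relation $\X_{\omega;t^\sharp}=-1$, they generate a field of transcendence degree at least $n+m-1$. Hence $\mathfrak p$ has height one, so $\mathfrak p=(p)$. Thus $u$ restricts on $\F$ to a positive multiple of $v$.

In particular $u(A_{i;t_0})>0$ for some $i$. So $v^\sharp$ is positive on a variable of $t_0^\sharp$, and $v^\sharp\in\Xi$. The set $\Xi$ is finite, each of its elements has finitely many extensions to $\mathcal E$, and $u$ determines $v$. Therefore $\delta<\infty$.
\end{proof}

\end{document}
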